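\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal{V}}_0}

\begin{document}

\title{A short proof of the completeness of trajectories\\ in a general force field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Candela, Romero and S\'anchez proved that the trajectories of a particle on a complete Riemannian manifold are complete under time--dependent forces of at most linear growth, and under potentials with suitable quadratic bounds. We obtain both theorems, including their forward and backward versions, from one estimate of the work done just before a hypothetical blow--up. No Gronwall inequality, comparison equation or reduction to the autonomous case is needed. An example shows that the exponent in their bound for the time derivative of the potential is optimal.
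\end{abstract}

\tableofcontents

\section{Introduction}

A mechanical system is \emph{complete} when its motions exist for all time. On a complete Riemannian manifold this can fail only if the forces make the speed of a particle unbounded in finite time, so one looks for growth conditions which prevent it. The classical ones, for conservative forces, are due to Gordon \cite{Go}, Ebin \cite{Eb}, and Weinstein and Marsden \cite{WM}. Candela, Romero and S\'anchez \cite{CRS} treated forces which depend on time and velocity and need not have a potential. Further proofs and extensions were given by S\'anchez \cite{Sa} and Minguzzi \cite{Mi}. These three papers control the speed by comparison with solutions of auxiliary differential equations. Our purpose is to show that, for the main theorems of \cite{CRS}, this step can be removed.

\subsection{Setting}

Let $(M,g)$ be a connected, finite--dimensional Riemannian manifold, with norm $|\cdot|$, distance $d$ and covariant derivative $D/dt$ along curves. Let $F$ be a $(1,1)$ tensor field and $X$ a vector field on $M$, both depending on time and smooth on $M\times\R$. We study the equation
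\begin{equation}\tag{E}\label{E}
\frac{D\dot\gamma}{dt}(t)\ =\ F_{(\gamma(t),t)}\,\dot\gamma(t)+X_{(\gamma(t),t)}.
\end{equation}
An inextensible solution $\gamma:I\to M$ is \emph{forward complete} if $\sup I=+\infty$, \emph{backward complete} if $\inf I=-\infty$, and \emph{complete} if $I=\R$. We write $S$ for the self--adjoint part of $F$, so that $g(Fv,v)=g(Sv,v)$. For a smooth potential $V:M\times\R\to\R$, the gradient at fixed time is denoted by $\nabla^MV$.

\subsection{Interpretations}

Suppose that a particle reaches a very large speed $m$, for the first time, within a short time $\delta$. It has travelled a distance at most $\delta m$, so forces of linear growth have been at most of order $m$ along the way. Their work is therefore at most of order $\delta m^2$. For small $\delta$, this cannot supply the kinetic energy $m^2/2$. The proofs below consist of this energy balance.

\subsection{Statement of the main results}

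Fix $p_0\in M$ and put $\rho(p)=1+d(p,p_0)$. We say that, \emph{along finite times}, $S$ is \emph{upper bounded}, $X$ \emph{grows at most linearly}, or a function $U:M\times\R\to\R$ \emph{grows at most quadratically}, if for each $T>0$ there is $K>0$ such that, respectively,
\[
g(Sv,v)\le K|v|^2,\qquad |X|\le K\rho,\qquad U\le K\rho^2
\]
at all points of $M\times[-T,T]$ and for all tangent vectors $v$. We call $S$ \emph{lower bounded} if $-S$ is upper bounded, and \emph{bounded} if both hold. Up to the choice of constants, these are the definitions of \cite{CRS}. The next two statements are Theorems 1 and 2 of that paper.

\begin{theorem}\label{T1}
Suppose that $(M,g)$ is complete and that, along finite times, $X$ grows at most linearly and $S$ is bounded (resp.\ upper bounded; lower bounded). Then every inextensible solution of \eqref{E} is complete (resp.\ forward complete; backward complete). If $M$ is compact, completeness holds for all $F$ and $X$.
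\end{theorem}

\begin{theorem}\label{T2}
Suppose that $(M,g)$ is complete and $X=-\nabla^MV$. Assume that, along finite times, $S$ is bounded (resp.\ upper bounded; lower bounded), and that both $-V$ and $|\partial V/\partial t|$ (resp.\ $\partial V/\partial t$; $-\partial V/\partial t$) grow at most quadratically. Then every inextensible solution of \eqref{E} is complete (resp.\ forward complete; backward complete).
\end{theorem}

\begin{remark}
(1) In \cite{CRS}, Theorem \ref{T1} is first proved for autonomous systems, by deriving a second order differential inequality for $\int|\dot\gamma|^2$ and applying a subsolution lemma twice. The general case is then lifted to $M\times\R$. Theorem \ref{T2} takes a separate and longer argument, with a linear and a nonlinear comparison. The proof of \cite[Theorem 2]{Sa} unifies the two and covers Hilbert manifolds. It still makes two successive comparisons, one for $\int|\dot\gamma|^2$ and one for the length.

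\smallskip\noindent
(2) The most direct earlier route to Theorem \ref{T1} that we know is that of \cite{Mi}, which also allows time--dependent metrics and slightly superlinear forces. It shortens considerably for a fixed metric, but three ingredients remain: the proper function $1+d^2(p,p_0)+|v|^2$ on $TM$, an integral inequality for the non--smooth function $d^2(\gamma(t),p_0)$, and a theorem of Gronwall type. None of them is used here. Moreover, that criterion bounds the force itself, so it does not give Theorem \ref{T2}, where the growth of $\nabla^MV$ is unrestricted.

\smallskip\noindent
(3) The energy identity, the reversal of time and Lemma \ref{L} below are standard, and they are used in \cite{CRS}. Shrinking a time interval until a supremum can be absorbed is also a classical device, familiar from Picard's theorem and from continuity arguments (see \cite[Chapter 1]{Ta}). Our contribution is the observation that this device, applied to the energy near the end of a trajectory, replaces all the comparison arguments.
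\end{remark}

\section{The non--autonomous case}

\emph{It suffices to prove the forward statements.} Indeed, the curve $t\mapsto\gamma(-t)$ solves \eqref{E} with the data $-F_{(p,-t)}$ and $X_{(p,-t)}$, and with the potential $V(p,-t)$ if there is one. This reverses the signs of $S$ and $\partial V/\partial t$, and so turns the backward hypotheses into the forward ones.

The completeness of $g$ enters only through the usual continuation criterion, whose proof we include.

\begin{lemma}\label{L}
Let $(M,g)$ be complete and let $\gamma:I\to M$ be an inextensible solution of \eqref{E} with $b=\sup I<+\infty$. Then $|\dot\gamma|$ is unbounded on $[a,b)$ for every $a\in I$.
\end{lemma}

\begin{proof}
Otherwise $\gamma$ is Lipschitz on $[a,b)$, so it converges to a point as $t\to b$. In a chart around that point, \eqref{E} reads $\ddot x=f(t,x,\dot x)$, with $f$ smooth and defined for all times and velocities. As $t\to b$, $x$ converges and $\dot x$ is bounded. Hence $\ddot x$ is bounded, and $\dot x$ converges too. The local solution having these two limits as initial data at time $b$ extends $\gamma$, a contradiction.
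\end{proof}

\subsection{General result}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\gamma:I\to M$ is an inextensible solution with $b=\sup I<+\infty$. Fix $T>|b|$ and $K>0$ such that $g(Sv,v)\le K|v|^2$ and $|X|\le K\rho$ on $M\times[-T,T]$. Take any $\delta>0$ small enough that $a=b-\delta$ lies in $I\cap[-T,T]$.

By Lemma \ref{L}, for each $m>|\dot\gamma(a)|$ there is a first time $t_m\in(a,b)$ at which the speed equals $m$. Since $t_m-a<\delta$,
\begin{equation}\label{first}
|\dot\gamma|\le m\qquad\text{and}\qquad \rho(\gamma)\le r_m:=\rho(\gamma(a))+\delta m\qquad\text{on }[a,t_m].
\end{equation}
On this interval, \eqref{E} and \eqref{first} give
\[
\frac{d}{dt}\,\frac{|\dot\gamma|^2}{2}\ =\ g(S\dot\gamma,\dot\gamma)+g(X,\dot\gamma)\ \le\ K(m^2+m\,r_m).
\]
The right--hand side is a positive constant, so
\[
\frac{m^2}{2}-\frac{|\dot\gamma(a)|^2}{2}\ \le\ K\delta\,(m^2+m\,r_m).
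\]
Divide by $m^2$ and let $m\to+\infty$, with $\delta$ fixed. As $r_m/m\to\delta$, we get
\[
\frac12\ \le\ K\delta\,(1+\delta).
\]
But $K$ does not depend on $\delta$, so this is false for small $\delta$.

If $M$ is compact, the hypotheses on $S$ and $X$ follow from the compactness of $M\times[-T,T]$.
\end{proof}

\subsection{Trajectories under a non--autonomous potential}

When $X=-\nabla^MV$ we use the total energy $e(t)=\frac12|\dot\gamma(t)|^2+V(\gamma(t),t)$ in place of the kinetic one. By \eqref{E},
\begin{equation}\label{energy}
\dot e\ =\ g(S\dot\gamma,\dot\gamma)+\frac{\partial V}{\partial t}(\gamma,t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose again that $b=\sup I<+\infty$. Fix $T>|b|$ and $K>0$ such that $g(Sv,v)\le K|v|^2$, $-V\le K\rho^2$ and $\partial V/\partial t\le K\rho^2$ on $M\times[-T,T]$. Define $\delta$, $a$, $t_m$ and $r_m$ as before, so that \eqref{first} holds. By \eqref{energy}, $\dot e\le K(m^2+r_m^2)$ on $[a,t_m]$. Therefore
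\[
\frac{m^2}{2}-Kr_m^2\ \le\ e(t_m)\ \le\ e(a)+K\delta\,(m^2+r_m^2).
\]
Dividing by $m^2$ and letting $m\to+\infty$ gives $\frac12\le K\delta(1+\delta+\delta^2)$, which is false for small $\delta$.
\end{proof}

\begin{remark}
(1) The bounds were used only along $\gamma$, and the one for $S$ only with $v=\dot\gamma$. So the version for a single trajectory, \cite[Theorem 3]{CRS}, is proved as well.

\smallskip\noindent
(2) The two kinds of force may act together, as in \cite{Sa}. For the force $F\dot\gamma+X-\nabla^MV$, with $X$ as in Theorem \ref{T1} and $F$, $V$ as in Theorem \ref{T2}, the bound for $\dot e$ gains the term $Kmr_m$. The final inequality becomes $\frac12\le K\delta(1+\delta)^2$.
\end{remark}

The optimality of the bounds for $S$, $X$ and $-V$ is discussed in \cite{CRS}, where the same question is left open for $\partial V/\partial t$. The next example shows that the exponent $2$ cannot be raised there either, even if $V\ge0$.

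\begin{example}
Take $M=\R$, $g=dx^2$, $F=0$ and $\eps>0$. Let $\chi\ge0$ be smooth, with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,+\infty)$. Let $h\ge0$ be smooth and compactly supported, with
\[
h(-1)=1,\qquad \eps\,h'(-1)=2+2\eps+\frac{1+\eps}{\eps^2}.
\]
Put $V(x,t)=\chi(x)\,x^{2+2\eps}h(tx^\eps)$ for $x>0$, and $V=0$ for $x\le0$. Then $V$ is smooth, $V\ge0$ and $|\partial V/\partial t|\le C|x|^{2+3\eps}$ for some constant $C$. Along the curve $x(t)=(-t)^{-1/\eps}$, $-1<t<0$, we have $x>1$ and $tx^\eps=-1$. Hence
\[
-\frac{\partial V}{\partial x}\ =\ \big(\eps h'(-1)-2-2\eps\big)\,x^{1+2\eps}\ =\ \frac{1+\eps}{\eps^2}\,x^{1+2\eps}\ =\ \ddot x .
\]
So this curve is a trajectory, and it escapes to infinity as $t\to0$.
\end{example}

\section{The autonomous case}

For time--independent data, \cite[Theorem 4]{CRS} lets $V$ decrease slightly faster than quadratically. The same choice of a short final interval reduces this refinement to a change of variable in an integral. Following \cite{WM}, a non--increasing $C^1$ function $\V:[0,+\infty)\to\R$ is \emph{positively complete} if
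\[
\int_0^{+\infty}\frac{ds}{\sqrt{\alpha-\V(s)}}=+\infty
\]
for one, and hence every, $\alpha>\V(0)$.

\begin{theorem}
Let $(M,g)$ be complete, let $F$ and $V$ be independent of time, and let $\gamma:I\to M$ be an inextensible solution of \eqref{E} with $X=-\nabla^MV$. Suppose that $V(\gamma)\ge\V(d(\gamma,p_0))$ on $I$, with $\V$ positively complete. If $g(S\dot\gamma,\dot\gamma)\le c|\dot\gamma|^2$ (resp.\ $\ge-c|\dot\gamma|^2$) on $I$ for some $c>0$, then $\gamma$ is forward (resp.\ backward) complete.
\end{theorem}

\begin{proof}
By reversal of time, we need only treat the forward case. Suppose that $b=\sup I<+\infty$. Choose $a\in I$ with $c(b-a)\le1/4$, take $\alpha>\max\{e(a),\V(0)\}$, and put $\ell(t)=d(\gamma(a),p_0)+\int_a^t|\dot\gamma|$.

Given $t\in[a,b)$, let $m$ be the maximum speed on $[a,t]$, attained at time $\tau$. Since $d(\gamma(\tau),p_0)\le\ell(t)$ and $\V$ is non--increasing, \eqref{energy} gives
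\[
\frac{m^2}{2}+\V(\ell(t))\ \le\ e(\tau)\ \le\ e(a)+c(b-a)m^2\ \le\ \alpha+\frac{m^2}{4}.
\]
Consequently
\begin{equation}\label{speed}
\dot\ell(t)=|\dot\gamma(t)|\ \le\ m\ \le\ 2\sqrt{\alpha-\V(\ell(t))},
\end{equation}
and so $\int_{\ell(a)}^{\ell(t)}(\alpha-\V(s))^{-1/2}\,ds\le2(b-a)$ for all $t\in[a,b)$. By positive completeness, $\ell$ is bounded. Then \eqref{speed} bounds the speed on $[a,b)$, contradicting Lemma \ref{L}.
\end{proof}

\end{document}
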